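\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple normalized solutions via a coercive functional]{Multiple normalized solutions to a Schr\"odinger system via a coercive functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mederski and Szulkin proved that two coupled nonlinear Schr\"odinger equations in $\R^3$, with prescribed masses and exponent $4\le p<6$, have any given number of radial solutions once the coupling is strong enough. We give a short proof. Replacing the potential energy by its logarithm makes the functional coercive on the mass constraint, so the classical Ljusternik--Schnirelmann theorem applies directly. Compactness comes from an elementary estimate for a linear ordinary differential equation. In an appendix we extend the theorem to $\frac{10}3<p<4$.
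\end{abstract}

\maketitle

\section{Introduction}

Binary Bose--Einstein condensates and pairs of incoherent optical beams are modelled by Schr\"odinger systems $\mathrm{i}\,\partial_t\Phi_i+\Delta\Phi_i+f_i(\Phi)=0$, $i=1,2$, whose evolution preserves the $L^2$-norm of each component. Standing waves $\Phi_i=e^{\mathrm{i}\lambda_it}u_i(x)$ with given norms $\rho_1,\rho_2>0$ correspond to solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
-\Delta u_i+\lambda_iu_i=f_i(u):=\sum_{j=1}^2\beta_{i,j}u_i|u_i|^{p/2-2}|u_j|^{p/2}\quad\text{in }\R^3,\\[2pt]
u_i\in H^1_{rad}(\R^3),\\[2pt]
\int_{\R^3}|u_i|^2\,dx=\rho_i^2\quad\text{for }i=1,2.
\end{array}\right.
\end{equation}
The frequencies $\lambda_i\in\R$ have to be found together with $u=(u_1,u_2)$. We fix $\rho_i>0$, $\beta_{i,i}>0$ and $\frac{10}3<p<6$, and treat $\beta:=\beta_{1,2}=\beta_{2,1}>0$ as a parameter. Put
\[
q:=\frac{3(p-2)}2\in(2,p),\qquad P(u):=\frac qp\sum_{1\le i,j\le2}\beta_{i,j}\int_{\R^3}|u_i|^{p/2}|u_j|^{p/2}\,dx .
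\]
Then $P$ is of class $\cC^1$ on $L^p(\R^3)^2$, positive for $u\ne0$, and $\partial_{u_i}P(u)=qf_i(u)$. Thus \eqref{eq} is the Euler--Lagrange system of the energy
\[
J(u):=\frac12|\nabla u|_2^2-\frac1qP(u)\quad\text{on}\quad\cS:=\big\{u\in H^1_{rad}(\R^3)^2:\ |u_1|_2=\rho_1,\ |u_2|_2=\rho_2\big\}.
\]
By the Nehari--Poho\v zaev identity (see \cite{BL} or \cite[Lemma 4.1]{JZZ}), any nonzero solution $u\in H^1_{rad}(\R^3)^2$ of the differential equations in \eqref{eq} lies in
\[
\cM:=\big\{u\in H^1_{rad}(\R^3)^2\setminus\{0\}:\ |\nabla u|_2^2=P(u)\big\}.
\]
A \emph{ground state} is a solution of \eqref{eq} with energy $\inf_{\cS\cap\cM}J$.

For $p=4$ and small or large $\beta$, positive solutions were obtained by Bartsch, Jeanjean and Soave \cite{BJS}. Further ranges of parameters and other nonlinearities are treated in \cite{BZZ,JZZ,MSch}. Bartsch and Soave \cite{BS} found infinitely many solutions of a symmetric system with repulsive coupling. For attractive coupling and arbitrary masses, multiplicity was established by Mederski and Szulkin, and our aim is a simpler proof of their theorem.

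\begin{Th}[{\cite[Theorem 1.1]{MS}}]\label{th:main}
Let $4\le p<6$ and $m\ge1$. There exists $\beta_m>0$ with the following property. For $\beta>\beta_m$, problem \eqref{eq} has infinitely many solutions, or it has $m$ solutions $u^1,\dots,u^m$ with $J(u^1)<\dots<J(u^m)$. In both cases one of these solutions is a ground state with positive components.
\end{Th}

There are two difficulties. First, $J$ is unbounded below on $\cS$. In \cite{MS} this is handled by projecting onto $\cM$ and constructing a deformation localized near $\cM$. Second, a Palais--Smale sequence may lose mass at infinity. The critical case $\lambda_i=0$ is settled in \cite{MS} by bounding the number of nodal domains by a Morse index, bounding this index by the Cwikel--Lieb--Rozenblum theorem, and then applying unique continuation and a Liouville theorem for supersolutions in exterior domains.

We need none of these steps. In place of $J$ we use the $\cC^1$-functional
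\[
I(u):=\frac12|\nabla u|_2^2-\frac1q\log P(u),\qquad u\in H^1_{rad}(\R^3)^2\setminus\{0\},
\]
which is coercive on $\cS$. The critical points of $I|_\cS$ satisfy
\begin{equation}\label{eq:I}
-\Delta u_i+\lambda_iu_i=\frac{f_i(u)}{P(u)},\qquad i=1,2,
\end{equation}
and a mass-preserving dilation removes the factor $1/P(u)$. As for the loss of mass, integrating the radial equation twice from infinity shows that $\lambda_i\le0$ forces $u_i=0$, with no information on the sign of $u_i$. This leads to the ordinary Palais--Smale condition below a fixed level.

\begin{Th}\label{th:PS}
Let $4\le p<6$. Then $I$ is bounded below on $\cS$, and there is $c_0\in\R$, independent of $\beta$, such that every sequence $(u^n)\subset\cS$ with $I(u^n)\to c<c_0$ and $I|_\cS'(u^n)\to0$ has a convergent subsequence.
\end{Th}

Theorem \ref{th:main} follows because each genus level of $I|_\cS$ tends to $-\infty$ as $\beta\to\infty$. The strategy of pushing genus levels below the level of pairs with a zero component comes from \cite{MS}, as do the test sets we use for it. The functional $I$ is related to Weinstein's quotient \cite{Weinstein}: its minimum over the mass-preserving dilations of $u$ is $\frac12+\frac1q\log\big(|\nabla u|_2^q/P(u)\big)$. Scaling away a constant factor is a familiar device, see e.g.\ \cite{BerLions}.

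It is conjectured in \cite{MS} that the restriction $p\ge4$ is unnecessary. We use it at only one point, and an additional lemma removes it.

\begin{Th}\label{th:ext}
Theorems \ref{th:main} and \ref{th:PS} also hold for $\frac{10}3<p<4$.
\end{Th}

In this range ground states are known from \cite{JZZ}, while the multiplicity appears to be new.

\medskip

Section \ref{sec:PS} contains the proof of Theorem \ref{th:PS} and Section \ref{sec:main} that of Theorem \ref{th:main}. Neither depends on Appendix \ref{app}, where Theorem \ref{th:ext} is proved.

\medskip

\noindent\textbf{Notation.} We write $|\cdot|_k$ for the $L^k(\R^3)$-norm and $C,C'$ for positive constants which may change from line to line. Radial functions are regarded as functions of $r=|x|$.

\section{Proof of Theorem \ref{th:PS}}\label{sec:PS}

If $v\in H^1_{rad}(\R^3)$, then $w(r):=rv(r)$ belongs to $H^1(0,\infty)$ and $w''=r\Delta v$ in the sense of distributions. In particular, $w$ is continuous, bounded and tends to $0$ at infinity. The following estimate is of a classical type, familiar from the construction of Jost solutions (cf.\ \cite[Chapter XI]{Hartman}).

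\begin{Lem}\label{lem:ode}
Let $\lambda\le0$ and let $w\in H^1(0,\infty)$ solve $-w''+\lambda w=g$, where $g$ is continuous on $(0,\infty)$. Then for all $r>0$
\begin{equation}\label{eq:ode}
\big(w'(r)^2-\lambda w(r)^2\big)^{1/2}\le\int_r^\infty|g(t)|\,dt,\qquad|w(r)|\le\int_r^\infty t|g(t)|\,dt .
\end{equation}
If $g=Vw$ with $V$ continuous on $(0,\infty)$ and $\int_1^\infty t|V(t)|\,dt<\infty$, then $w=0$.
\end{Lem}

\begin{proof}
By the equation, $w$ is of class $\cC^2$. Let $k:=\sqrt{-\lambda}$ and $z:=e^{-\mathrm{i}kr}(w'+\mathrm{i}kw)$. Then $z'=-e^{-\mathrm{i}kr}g$, and $z(r_n)\to0$ for some $r_n\to\infty$ because $z\in L^2(0,\infty)$. Hence $|z(r)|\le\int_r^\infty|g|\,dt$, which is the first inequality. Since $|w'|\le|z|$ and $w(\infty)=0$, another integration gives the second one.

If $g=Vw$, choose $R$ with $\int_R^\infty t|V|\,dt\le\frac12$. Then $\sup_{r\ge R}|w|\le\frac12\sup_{r\ge R}|w|$, so $w=0$ on $[R,\infty)$. By uniqueness for linear initial value problems, $w=0$ everywhere.
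\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PS}]
Let $u\ne0$ and $|u_i|_2\le\rho_i$ for $i=1,2$. The Gagliardo--Nirenberg inequality $|v|_p^p\le C|\nabla v|_2^q|v|_2^{p-q}$ gives $P(u)\le C_\beta|\nabla u|_2^q$, and therefore
\[
I(u)\ge\frac12|\nabla u|_2^2-\log|\nabla u|_2-\frac1q\log C_\beta .
\]
So $I$ is coercive and bounded below on $\cS$. If one component of $u$ is zero, then $P(u)$ does not involve $\beta$, and $C_\beta$ can be replaced by a constant $C_0$ independent of $\beta$. As $\frac12t^2-\log t\ge\frac12$, we get for such $u$
\begin{equation}\label{eq:c0}
I(u)\ge c_0:=\frac12-\frac1q\log C_0 .
\end{equation}

Now let $(u^n)$ be as in the theorem. It is bounded by coercivity. Since $H^1_{rad}(\R^3)$ embeds compactly in $L^p(\R^3)$ \cite{Strauss}, a subsequence converges to some $u$ weakly in $H^1_{rad}(\R^3)^2$ and strongly in $L^p(\R^3)^2$. Then $|u_i|_2\le\rho_i$, $P(u)=\lim P(u^n)\ge e^{-qc}>0$ and $I(u)\le c<c_0$. By \eqref{eq:c0}, both components of $u$ are nonzero.

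Since $I|_\cS'(u^n)\to0$, there are $\lambda_i^n\in\R$ such that
\[
-\Delta u_i^n+\lambda_i^nu_i^n=\frac{f_i(u^n)}{P(u^n)}+o(1)\quad\text{in }H^1_{rad}(\R^3)^* .
\]
Testing with $u_i^n$ shows that $(\lambda_i^n)$ is bounded, so we may assume $\lambda_i^n\to\lambda_i$. As $f_i(u^n)\to f_i(u)$ in $L^{p/(p-1)}(\R^3)$, it follows that
\begin{equation}\label{eq:strong}
(-\Delta+\lambda_i)u_i^n\to\frac{f_i(u)}{P(u)}\quad\text{strongly in }H^1_{rad}(\R^3)^* .
\end{equation}
Hence $u$ solves \eqref{eq:I}, and $w:=ru_i\ne0$ satisfies
\[
-w''+\lambda_iw=Vw,\qquad V:=\frac1{P(u)}\sum_{j=1}^2\beta_{i,j}|u_i|^{p/2-2}|u_j|^{p/2}
\]
(with $|u_i|^0:=1$). Here we use $p\ge4$. It implies that $V$ is continuous on $(0,\infty)$ and, $u$ being bounded for $r\ge1$, that $|V|\le C|u|^{p-2}\le C'|u|^2$ there. So $\int_1^\infty r|V|\,dr\le C'|u|_2^2<\infty$, and Lemma \ref{lem:ode} yields $\lambda_i>0$. Thus $-\Delta+\lambda_i$ is an isomorphism of $H^1_{rad}(\R^3)$ onto its dual, and \eqref{eq:strong} gives $u_i^n\to u_i$ for $i=1,2$.
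\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We first pass from $I$ to $J$. The dilation $s\star u(x):=s^{3/2}u(sx)$, $s>0$, used for normalized solutions since \cite{Jeanjean}, preserves $\cS$ and satisfies $|\nabla(s\star u)|_2=s|\nabla u|_2$ and $P(s\star u)=s^qP(u)$. For $u\in\cS$ set
\[
Tu:=s\star u,\qquad\text{where } s:=P(u)^{-1/(q-2)} .
\]
Then $P(Tu)=s^2$, and $T$ is a bijection of $\cS$ with inverse $v\mapsto P(v)^{-1/2}\star v$.

\begin{Lem}\label{lem:T}
There is a strictly increasing function $h$ such that for every critical point $u$ of $I|_\cS$, the pair $Tu$ solves \eqref{eq} and $J(Tu)=h(I(u))$. If $u$ minimizes $I$ on $\cS$, then $Tu$ is a ground state.
\end{Lem}

\begin{proof}
Consider any $u\in\cS$ with $Tu\in\cM$. Then $s^2|\nabla u|_2^2=P(Tu)=s^2$, so
\[
I(u)=\frac12+\frac{q-2}q\log s,\qquad J(Tu)=\frac{q-2}{2q}\,s^2 .
\]
Eliminating $s$ gives $J(Tu)=h(I(u))$ with $h(t):=\frac{q-2}{2q}e^{q(2t-1)/(q-2)}$.

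If $u$ is a critical point, it solves \eqref{eq:I}. As $f_i$ is homogeneous of degree $p-1$, the pair $v:=Tu$ satisfies
\[
-\Delta v_i+s^2\lambda_iv_i=\frac{s^{2-q}}{P(u)}f_i(v)=f_i(v).
\]
So $v$ solves \eqref{eq}, hence $v\in\cM$ and $J(v)=h(I(u))$. If $u$ is a minimizer, then $J(\tilde v)=h(I(T^{-1}\tilde v))\ge h(I(u))=J(v)$ for all $\tilde v\in\cS\cap\cM$.
\end{proof}

Let $\gamma(A)$ denote the genus of a compact set $A=-A$, that is, the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$. We use the Ljusternik--Schnirelmann theorem in the following standard form; see \cite[Section II.5]{Struwe} and \cite[Sections 3 and 4]{Szulkin}.

\begin{Th}\label{th:LS}
Let $S=-S$ be a closed $\cC^2$-submanifold of a Hilbert space with $0\notin S$, and let $F\in\cC^1(S,\R)$ be even and bounded below. Put
\[
c_j:=\inf\big\{\max_AF:\ A\subset S\text{ compact},\ A=-A,\ \gamma(A)\ge j\big\},
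\]
so that $\inf_SF=c_1\le c_2\le\cdots$. Suppose that $c_m<\infty$ and that $F$ satisfies the Palais--Smale condition at all levels $c\le c_m$. Then $c_1,\dots,c_m$ are critical values. If two of them coincide, then $F$ has infinitely many critical points.
\end{Th}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $S=\cS$ and $F=I|_\cS$. Fix an $m$-dimensional subspace $W\subset H^1_{rad}(\R^3)$ and let
\[
A:=\{(\rho_1v,\rho_2v):\ v\in W,\ |v|_2=1\}\subset\cS .
\]
By the Borsuk--Ulam theorem, $\gamma(A)=m$. Since $A$ is compact, there are $a,b>0$, independent of $\beta$, such that on $A$
\[
P(u)\ge\frac{2q}p\beta(\rho_1\rho_2)^{p/2}|v|_p^p\ge a\beta\qquad\text{and}\qquad\frac12|\nabla u|_2^2\le b .
\]
Therefore
\[
c_m\le b-\frac1q\log(a\beta)<c_0\qquad\text{for all }\beta>\beta_m:=a^{-1}e^{q(b-c_0)} .
\]
For such $\beta$, Theorems \ref{th:PS} and \ref{th:LS} show that $c_1,\dots,c_m$ are critical values of $I|_\cS$, and that either they are distinct or there are infinitely many critical points. By Lemma \ref{lem:T} and the injectivity of $T$, problem \eqref{eq} has solutions with energies $h(c_1)<\dots<h(c_m)$ or infinitely many solutions.

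In both cases $c_1=\inf_\cS I$ is attained at some $u$, hence also at $(|u_1|,|u_2|)$, which we choose as the critical point at level $c_1$. Its image $v$ under $T$ is a ground state by Lemma \ref{lem:T}. Since $v_i\ge0$, $v_i\ne0$ and $f_i(v)\ge0$, the strong maximum principle gives $v_i>0$ for $i=1,2$.
\end{proof}

\appendix

\section{A Liouville-type lemma for \texorpdfstring{$p<4$}{p<4}}\label{app}

For $p<4$ the potential $V$ in the proof of Theorem \ref{th:PS} may be singular at the zeros of $u_i$. We get around this with a weighted energy of the kind used for Emden--Fowler equations (see \cite{Wong}).

\begin{Lem}\label{lem:sub}
Let $\frac{10}3<p<4$ and let all $\beta_{i,j}$ be positive. If $u\in H^1_{rad}(\R^3)^2$ has two nonzero components and $-\Delta u_i+\lambda_iu_i=f_i(u)$ for $i=1,2$, then $\lambda_1,\lambda_2>0$.
\end{Lem}

\begin{proof}
Testing the equations with $u_i$ and using $u\in\cM$, we find $\lambda_1|u_1|_2^2+\lambda_2|u_2|_2^2=(\frac pq-1)P(u)>0$. So it suffices to exclude the case $\lambda_1\le0<\lambda_2$. Put $w:=ru$ and $|w|:=\max\{|w_1|,|w_2|\}$. Then $w$ is of class $\cC^2$ on $(0,\infty)$ and
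\[
-w_i''+\lambda_iw_i=g_i:=r^{2-p}f_i(w),\qquad|g_i|\le U|w|,\qquad U:=Cr^{2-p}|w|^{p-2}.
\]
In particular $|w''|\le C|w|$ locally, so by Gronwall's inequality the vectors $w$ and $w'$ never vanish at the same point $r>0$. We have $U(r)\to0$ as $r\to\infty$, and H\"older's inequality gives
\[
\int_1^\infty rU\,dr\le C\Big(\int_1^\infty|w|^2\,dr\Big)^{\frac{p-2}2}\Big(\int_1^\infty r^{-\frac{2(p-3)}{4-p}}\,dr\Big)^{\frac{4-p}2}<\infty
\]
because $p>\frac{10}3$. Fix $R\ge1$ such that $\int_R^\infty rU\,dr\le\frac12$ and $U<\lambda_2$ on $[R,\infty)$.

Let $r\ge R$, and let $t$ be a point at which $|w|$ attains its maximum over $[r,\infty)$. This maximum is positive. By \eqref{eq:ode}, $|w_1(t)|\le\frac12|w(t)|$. Hence $|w_2(t)|=|w(t)|$, and $t$ also maximizes $|w_2|$ over $[r,\infty)$. But $w_2w_2''\ge(\lambda_2-U)w_2^2>0$ at $t$, which is impossible at an interior maximum. So $t=r$. This shows that $|w_2|=|w|$ is positive and decreasing on $[R,\infty)$. With $D:=(w_1')^2-\lambda_1w_1^2\ge0$, the first inequality in \eqref{eq:ode} now yields
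\begin{equation}\label{eq:tail}
D\le r^{-2}w_2^2\quad\text{and}\quad|w_1|\le|w_2|\qquad\text{on }[R,\infty).
\end{equation}

Wherever $w_2\ne0$, define
\[
\omega:=|w_2|^{-p/2},\qquad E:=\frac12r^{p-2}\omega D+\frac{\beta_{1,1}}p\omega|w_1|^p+\frac{2\beta}p|w_1|^{p/2}\ge0 .
\]
Since $D'=-2g_1w_1'$, we obtain
\begin{equation}\label{eq:E}
E'=\frac12(r^{p-2}\omega)'D+\frac{\beta_{1,1}}p\omega'|w_1|^p .
\end{equation}
Thus $E$ is nondecreasing on every interval on which $|w_2|$ is positive and decreasing. On $[R,\infty)$ it follows from \eqref{eq:tail} that
\begin{equation}\label{eq:Ebound}
E\le C\big(|w_2|^{2-p/2}+|w_2|^{p/2}\big).
\end{equation}
The right-hand side tends to $0$ as $r\to\infty$. Hence $E=0$, and so $w_1=0$, on $[R,\infty)$.

Consequently $r_0:=\sup\{r:w_1(r)\ne0\}\in(0,R]$, and $w_1(r_0)=w_1'(r_0)=0$. If $w_2(r_0)\ne0$, then $E(r_0)=0$ and $|E'|\le CE$ near $r_0$ by \eqref{eq:E}, so $E=0$ near $r_0$. If $w_2(r_0)=0$, then $w_2'(r_0)\ne0$. On some interval $(r_0-\delta,r_0)$ the function $|w_2|$ is then positive and decreasing, and $|w_1|+|w_1'|\le C(r_0-r)\le C'|w_2|$. So $E$ is nondecreasing and satisfies \eqref{eq:Ebound} on this interval, and letting $r\to r_0$ we see that $E=0$ there. In both cases $w_1$ vanishes near $r_0$, contrary to the definition of $r_0$.
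\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ext}]
In Sections \ref{sec:PS} and \ref{sec:main}, the hypothesis $p\ge4$ served only to show that $\lambda_1,\lambda_2>0$ for a solution of \eqref{eq:I} with two nonzero components. For $\frac{10}3<p<4$ this follows from Lemma \ref{lem:sub}, applied with the coefficients $\beta_{i,j}/P(u)$.
\end{proof}

\end{document}
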